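\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assu}{Assumption}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbf{P}}
\def\EE{\mathbf{E}}
\def\cE{\mathcal{E}}
\def\S{\mathcal{S}}
\def\w{\omega}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}
\def\Res{\operatorname{Res}}
\def\law{\stackrel{\mathcal L}{\longrightarrow}}

\title{Limit of the environment viewed from a general\\ recurrent walk in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a nearest-neighbour walk in an i.i.d.\ environment, on $\Z$ or on $\Z_+$, we prove that the empirical measure $\S_n$ of the environment seen from the particle converges in law as soon as the potential oscillates. The limit is the equilibrium measure of Golosov's infinite valley. On $\Z$ the hypothesis says exactly that the walk is recurrent and is not the simple random walk. Comets, Loukianov and Loukianova obtained this limit on $\Z_+$ for uniformly elliptic arithmetic environments. We need no ellipticity, arithmeticity, moment or domain-of-attraction condition. In the same generality we prove Golosov's localization, and the convergence in law of the environment seen at time $n$, without time averaging. Finally, almost surely, the limit points of $\S_n$ are exactly the measures with zero current carried by the support of the environment.
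\end{abstract}

\section{Introduction, assumptions and main results}

\subsection{Model}
The environment $\w=(\w(x))_{x\in\Z}$ is an i.i.d.\ sequence with values in $(0,1)$. We regard its law $\P$ as a measure on the compact product space $\Omega=[0,1]^{\Z}$. Given $\w$, the walk $X$ jumps from $x$ to $x+1$ with probability $\w(x)$, and to $x-1$ otherwise. We treat together this \emph{walk on $\Z$} and the \emph{reflected walk} on $\Z_+$, which always jumps from $0$ to $1$. The quenched law from $x$ is $P^\w_x$, and $\PP=\P(d\w)P^\w_0$ is the annealed law. The corresponding expectations are $\E$, $E^\w_x$ and $\EE$. A function on $\Omega$ is \emph{local} if it is measurable and depends on finitely many coordinates.

Put $\rho_x=(1-\w(x))/\w(x)$. A real random walk $S$ \emph{oscillates} if $\limsup S_k=+\infty$ and $\liminf S_k=-\infty$ a.s. By \citet{Sol}, the walk on $\Z$ is recurrent if and only if the random walk with steps $\log\rho_x$ oscillates or vanishes identically.

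\subsection{Motivation: environment viewed from the particle}
Let $(T_x\w)(y)=\w(x+y)$. The environment seen from the particle and its empirical measure are
\[
\bar\w_k=T_{X_k}\w,\qquad
\S_n=\frac1n\sum_{k=1}^n\delta_{\bar\w_k}=\sum_{x\in\Z}\frac{\xi(n,x)}n\,\delta_{T_x\w},
\]
where $\xi(n,x)=\sum_{k=1}^n\1\{X_k=x\}$. For a ballistic walk, $\S_n$ has a deterministic almost sure limit. This fact underlies the environment method of Kozlov and Molchanov, see \citet{Zei}.

The recurrent walk of \citet{Sinai} is trapped in a valley of the potential, and the limit is random. \citet{CLL} proved that $\S_n$ converges in law for the reflected walk when $\log\rho_0$ is centred, non-degenerate, bounded and arithmetic. They build on two earlier results for the reflected walk. \citet{Gol} proved localization at a tight distance from the bottom of the valley. \citet{GPS} proved the convergence of the recentred local times for bounded $\log\rho_0$, without arithmeticity, and left the corresponding results on $\Z$ as conjectures.

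On $\Z$, still for bounded $\log\rho_0$, \citet{Dev} describes the valleys in detail and proves an annealed local limit theorem. Potentials of infinite variance have been studied when they have a scaling limit. \citet{KTT89,KTT92} treat asymptotically self-similar environments, and \citet{DV} treat the local time of a diffusion in a stable potential.

The definition of the limit measure involves no scaling, and it makes sense for every oscillating potential. We show that the limit theorem holds in this whole range.

\subsection{Potential and infinite valley}\label{sec:valley}
The potential is defined by $V(0)=0$ and $V(x)-V(x-1)=\log\rho_x$ for $x\in\Z$. We call $\{x,x+1\}$ \emph{the edge $x$} and give it the conductance $e^{-V(x)}$. The measure
\[
\mu(x)=e^{-V(x-1)}+e^{-V(x)}
\]
is reversible for $X$. For the reflected walk one takes $\mu(0)=1$ instead.

Let $S$ be an oscillating random walk with $S_0=0$, and let $I$ be one of the half-lines $[0,\infty)$ and $(0,\infty)$. The descending ladder epochs of $(S,I)$ are
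\[
\lambda_0=0,\qquad \lambda_{l+1}=\inf\{k>\lambda_l:\ S_k-S_{\lambda_l}\notin I\}.
\]
Write $\tau=\lambda_1$ and $U(y)=1+\sum_{l\ge1}\P(y+S_{\lambda_l}\in I)$ for $y\ge0$. The walk \emph{conditioned to stay in $I$} is the Markov chain $S^\uparrow$ started at $0$ such that
\begin{equation}\label{eq:doob}
\E f(S^\uparrow_1,\dots,S^\uparrow_k)=\E\big[f(S_1,\dots,S_k)\,U(S_k);\ \tau>k\big],
\end{equation}
see \citet{Tan}, \citet{BD} and Lemma \ref{lem:U} below.

We apply this to the two independent halves of the potential:
\[
S^+_k=V(k),\quad I^+=[0,\infty),\qquad\qquad S^-_k=V(-k),\quad I^-=(0,\infty).
\]
The \emph{infinite valley} $\tilde V$ is obtained by taking $(\tilde V(k))_{k\ge0}$ and $(\tilde V(-k))_{k\ge0}$ independent, with the laws of $(S^+)^\uparrow$ and $(S^-)^\uparrow$. We write $\cE$ for the expectation over $\tilde V$. By Lemma \ref{lem:U}, $\sum_xe^{-\tilde V(x)}<\infty$ a.s. So, as in \citet{CLL}, we may set
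\[
\tilde\w(x)=\frac{e^{-\tilde V(x)}}{e^{-\tilde V(x-1)}+e^{-\tilde V(x)}},\qquad
\tilde\nu(x)=\frac{e^{-\tilde V(x-1)}+e^{-\tilde V(x)}}{2\sum_ze^{-\tilde V(z)}},\qquad
\S_\infty=\sum_{x\in\Z}\tilde\nu(x)\,\delta_{T_x\tilde\w},
\]
and $\QQ=\cE[\S_\infty]$. The walk in the environment $\tilde\w$ is positive recurrent, with invariant law $\tilde\nu$.

We next define the localization point. For $(S,I)$ as above and $h>0$, put
\begin{gather*}
W_k=S_k-\min_{j\le k}S_j,\qquad \sigma_h=\inf\{k:W_k\ge h\},\qquad
\beta_h=\max\{\lambda_l:\lambda_l<\sigma_h\},\\
m_h=S_{\beta_h},\qquad r_h=\log\sum_{0\le j\le\beta_h}e^{S_j}.
\end{gather*}
For $n\ge2$ and $h=\log n$, the pairs $(S^\pm,I^\pm)$ give two bottoms $b^\pm=\pm\beta^\pm_h$, their levels $m^\pm=m^\pm_h$, and the barriers $r^\pm=r^\pm_h$ that separate them from the origin. For the reflected walk we take $b_n=b^+$. For the walk on $\Z$, we say that
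\begin{equation}\label{eq:access}
b^\pm\ \text{is \emph{accessible} if}\quad r^\pm\le r^\mp\quad\text{or}\quad r^\pm\le m^\mp+\log n .
\end{equation}
At least one bottom is accessible. We let $b_n$ be the accessible bottom with the lower level, choosing $b^+$ in case of a tie. Finally, set
\[
\w^{(n)}=T_{b_n}\w,\qquad \nu_n(x)=\xi(n,b_n+x)/n .
\]

\subsection{Assumptions and main results}
The following is the only assumption of the paper, and it is in force throughout.

\begin{assu}\label{as}
The random walk $(V(k))_{k\ge0}$ oscillates.
\end{assu}

If $\log\rho_0$ is integrable, this means that it is centred and not a.s.\ zero. The assumption also holds for every non-degenerate symmetric law of $\log\rho_0$, however heavy or irregular its tails.

\begin{theo}\label{thm:main}
Under Assumption \ref{as}, the following hold under $\PP$, both for the walk on $\Z$ and for the reflected walk.
\begin{itemize}
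\item[(i)] $\S_n\law\S_\infty$ in the space $\mathcal P(\Omega)$ with the weak topology. Moreover, $\S_n(F)\law\S_\infty(F)$ for every bounded local $F$, continuous or not.
\item[(ii)] $(\w^{(n)},\nu_n)\law(\tilde\w,\tilde\nu)$ in $\Omega\times\ell^1(\Z)$.
\item[(iii)] $(\w^{(n)},X_n-b_n)\law(\tilde\w,Y)$ in $\Omega\times\Z$, where $Y$ has law $\tilde\nu$ given $\tilde\w$. In particular, the law of $\bar\w_n$ converges weakly to $\QQ$.
\end{itemize}
The convergences (i) and (ii) are mixing in the sense of R\'enyi: they hold, with the same limits, under $\PP(\,\cdot\mid A)$ for every event $A$ with $\PP(A)>0$.
\end{theo}

The only recurrent walk on $\Z$ left out is $\w\equiv1/2$, for which $\S_n$ is constant. Thus $\S_n$ converges in law for every recurrent i.i.d.\ environment. Transient walks are not considered here.

Our second result describes the almost sure behaviour. Let $\Lambda\subset[0,1]$ be the closed support of the law of $\w(0)$. Let $\mathcal R$ be the set of probability measures $Q$ on $\Lambda^\Z$ with \emph{zero current}, which means that for all continuous $F$,
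\begin{equation}\label{eq:current}
\int F(\w)\,\w(0)\,Q(d\w)=\int F(T_{-1}\w)\,(1-\w(0))\,Q(d\w).
\end{equation}
Such measures are reversible for the environment chain of the walk on $\Z$. Examples are $\S_\infty$ and $\QQ$.

\begin{theo}\label{thm:as}
Under Assumption \ref{as}, for both walks, the set of limit points of $(\S_n)$ is $\PP$-a.s.\ equal to $\mathcal R$. This set is also the support of the law of $\S_\infty$. In particular, for every continuous $F$,
\[
\limsup_{n\to\infty}\frac1n\sum_{k=1}^nF(\bar\w_k)=\max_{Q\in\mathcal R}Q(F)\qquad\PP\text{-a.s.}
\]
The sequence $(\S_n)$ does not converge in probability.
\end{theo}

As in \citet{Gol} and \citet{GPS}, we show that the walk reaches $b_n$ quickly and then remains in the valley. When $V$ has a scaling limit, the relevant barriers differ from $\log n$ by a wide margin, which absorbs factors polynomial in the width of the valley. Here we only have a margin that tends to infinity at an unspecified rate, so our estimates may lose only constant factors. They are collected in Proposition \ref{prop:main}. Their source is the observation that the height of a ladder excursion of \emph{any} oscillating walk is long-tailed (Lemma \ref{lem:long}).

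\subsection{Structure of the paper}
Section \ref{sec:ex} gives two applications. Section \ref{sec:proof} derives Theorem \ref{thm:main} from the auxiliary results of Section \ref{sec:aux}. These rest on Proposition \ref{prop:main}, which is proved in Section \ref{sec:key}. Section \ref{sec:as} contains the proof of Theorem \ref{thm:as}. The Appendix recalls the network estimates that we use.

\section{Examples: the environment method}\label{sec:ex}
By Theorem \ref{thm:main}(ii), the limit laws of \citet{GPS} for the maximal local time and the self-intersection local time hold for both walks under Assumption \ref{as} alone:
\[
\frac1n\max_x\xi(n,x)\law\max_x\tilde\nu(x),\qquad
\frac1{n^2}\sum_x\xi(n,x)^2\law\sum_x\tilde\nu(x)^2 .
\]
The mixed central limit theorem of \citet{CLL} extends as well. Write $\Delta X_k=X_{k+1}-X_k$.

\begin{prop}
Let $f:\{-1,1\}\to\R$ and $M_n=\sum_{k<n}\big(f(\Delta X_k)-E^\w_0[f(\Delta X_k)\mid X_k]\big)$. Then $M_n/\sqrt n\law\eta\,\mathcal N$, where $\mathcal N$ is standard normal and independent of $\eta\ge0$, and
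\[
\eta^2=(f(1)-f(-1))^2\sum_x\tilde\nu(x)\tilde\w(x)(1-\tilde\w(x)).
\]
\end{prop}

\begin{proof}
We use $\mu_L$ and $\eps_L$ from Section \ref{sec:proof}. Let $v_L(\w)$ be the expression for $\eta^2$ with $(\w,\mu_L(\w))$ in place of $(\tilde\w,\tilde\nu)$. Under $P_0^\w$, $M$ is a martingale with bounded increments. A Taylor expansion at each step gives, for fixed $t$ and uniformly in $\w$,
\[
E_0^\w\exp\big(itM_n/\sqrt n+t^2\langle M\rangle_n/(2n)\big)=1+O(n^{-1/2}).
\]
By \eqref{eq:approx}, $\limsup_n\EE|\langle M\rangle_n/n-v_L(\w^{(n)})|\le C\eps_L$. Multiplying the last display by $e^{-t^2v_L(\w^{(n)})/2}$ and integrating, we get
\[
\EE\, e^{itM_n/\sqrt n}=\E\, e^{-t^2v_L(\w^{(n)})/2}+O(\eps_L)+o(1).
\]
Let $n\to\infty$ using Proposition \ref{prop:shape}, and then let $L\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We use two results from the next section. Proposition \ref{prop:loc} provides numbers $\delta(K)$, tending to $0$ as $K\to\infty$, such that for every $\eps\in(0,1)$,
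\begin{equation}\label{eq:loc}
\limsup_{n\to\infty}\ \max_{\eps n\le k\le n}\PP(|X_k-b_n|>K)\le\delta(K).
\end{equation}
Proposition \ref{prop:shape} states that for bounded local $f$ and for $g\in L^2(\P)$,
\begin{equation}\label{eq:shape}
\E[g\,f(\w^{(n)})]\to\E[g]\,\cE f(\tilde\w),\qquad \E[(-1)^{b_n}f(\w^{(n)})]\to0 .
\end{equation}
Let $\|\cdot\|$ be the $\ell^1$ norm. Let $\mu_L(\w)$ be the probability vector proportional to the reversible measure of the walk on $\Z$, restricted to $[-L,L]$. It is a local function of $\w$, and
\[
\eps_L:=\cE\|\mu_L(\tilde\w)-\tilde\nu\|\to0\qquad(L\to\infty).
\]

\medskip\noindent\textbf{Step 1:} \emph{Approximation of the local times.}
For integers $K,t\ge1$ consider the bounded local function
\[
\Phi(\w)=\max_{|y|\le K}E^\w_y\Big\|\frac1t\sum_{i=1}^t\delta_{X_i}-\mu_L(\w)\Big\|,
\]
computed for the walk on $\Z$. Cut $\{1,\dots,n\}$ into blocks of length $t$ and a remainder, and apply the Markov property at the times $jt$. This gives
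\[
\EE\|\nu_n-\mu_L(\w^{(n)})\|\le\E\Phi(\w^{(n)})+\frac{2t}n\sum_{0\le j<\lfloor n/t\rfloor}\PP(|X_{jt}-b_n|>K)+\frac{2t}n .
\]
For the reflected walk we add $2\P(b_n\le K+t)$, which tends to $0$. By \eqref{eq:loc} and \eqref{eq:shape}, the upper limit in $n$ is at most $\cE\Phi(\tilde\w)+2\delta(K)$. The ergodic theorem for the positive recurrent walk in $\tilde\w$ shows that $\Phi(\tilde\w)\to\|\tilde\nu-\mu_L(\tilde\w)\|$ as $t\to\infty$. Letting $t\to\infty$ and then $K\to\infty$, we obtain
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\EE\|\nu_n-\mu_L(\w^{(n)})\|\le\eps_L .
\end{equation}

\medskip\noindent\textbf{Step 2:} \emph{Proof of (i) and (ii).}
Let $\PP(A)>0$ and take $g=\PP(A\mid\w)/\PP(A)$ in \eqref{eq:shape}. We see that $\phi(\w^{(n)})\law\phi(\tilde\w)$ under $\PP(\,\cdot\mid A)$ for every local map $\phi$ with values in a metric space.

Choose $\phi(\w)=(\w\1_{[-L,L]},\mu_L(\w))$. By \eqref{eq:approx}, the distance from $\phi(\w^{(n)})$ to $(\w^{(n)},\nu_n)$ tends to $0$ in probability when $n\to\infty$ and then $L\to\infty$. Also $\phi(\tilde\w)\to(\tilde\w,\tilde\nu)$ as $L\to\infty$. This proves (ii) under $\PP(\,\cdot\mid A)$, by \citet[Theorem 3.2]{Bil}.

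The measure $\S_n=\sum_x\nu_n(x)\delta_{T_x\w^{(n)}}$ is a continuous function of $(\w^{(n)},\nu_n)$, which gives the first claim of (i). For the second, repeat the argument with $\phi(\w)=\sum_x\mu_L(\w)(x)F(T_x\w)$.

\medskip\noindent\textbf{Step 3:} \emph{Proof of (iii).}
For a vector $\nu$ put $\nu^{[j]}(x)=(1+(-1)^{x+j})\nu(x)$, and let
\[
\Psi(\w)=\max_{|y|\le K}\big\|P^\w_y(X_t=\cdot\,)-\mu_L(\w)^{[y+t]}\big\|\le3,
\]
again for the walk on $\Z$. The walk in $\tilde\w$ is positive recurrent with period $2$, so $\limsup_{t}\Psi(\tilde\w)\le2\|\tilde\nu-\mu_L(\tilde\w)\|$. Apply the Markov property at time $n-t$, and note that $y=X_{n-t}-b_n$ satisfies $y+t\equiv n+b_n$ modulo $2$. Taking limits as in Step 1, we get
\[
\limsup_{n\to\infty}\E\big\|P_0^\w(X_n-b_n=\cdot\,)-\mu_L(\w^{(n)})^{[n+b_n]}\big\|\le2\eps_L .
\]
Let $x\in\Z$ and let $f$ be local with $|f|\le1$. Then $\EE[f(\w^{(n)});X_n-b_n=x]$ is within $2\eps_L+o(1)$ of
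\[
\E\big[f(\w^{(n)})\,\mu_L(\w^{(n)})(x)\,(1+(-1)^{x+n+b_n})\big].
\]
By both parts of \eqref{eq:shape}, this tends to $\cE[f(\tilde\w)\mu_L(\tilde\w)(x)]$. Letting $L\to\infty$ gives
\[
\EE[f(\w^{(n)});X_n-b_n=x]\to\cE[f(\tilde\w)\tilde\nu(x)].
\]
Since $\tilde\nu$ is a probability and $\bar\w_n=T_{X_n-b_n}\w^{(n)}$, (iii) follows. \qed

\section{Auxiliary results for the proof of Theorem \ref{thm:main}}\label{sec:aux}

\subsection{Valleys of an oscillating random walk}
Given $(S,I)$, let $\hat S=-S$ and let $\hat I$ be the other one of the two half-lines. A hat marks the objects attached to $(\hat S,\hat I)$. In law, this operation exchanges $(S^+,I^+)$ and $(S^-,I^-)$.

\begin{prop}\label{prop:main}
Let $S$ be any oscillating random walk, and let $I$ be either half-line. All limits below are taken as $h\to\infty$.
\begin{itemize}
\item[(a)] $\beta_h\to\infty$ and $r_h\to\infty$ a.s., and $\P(\beta_{h-K}=\beta_{h+K})\to1$ for every $K>0$.
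\item[(b)] For every $k$, the vectors $(S_{\beta_h+j}-m_h)_{1\le j\le k}$ and $(S_{\beta_h-j}-m_h)_{1\le j\le k}$, the latter defined on $\{\beta_h\ge k\}$, converge jointly in total variation to independent copies of $(S^\uparrow_j)_{1\le j\le k}$ and $(\hat S^\uparrow_j)_{1\le j\le k}$.
\item[(c)] There is a summable sequence $(a_j)_{j\in\Z}$ such that for all $h>0$ and $j\in\Z$,
\[
\E\big[e^{m_h-S_{\beta_h+j}};\ 0\le\beta_h+j\le\sigma_h\big]\le a_j .
\]
\item[(d)] There is $C<\infty$ such that $\E\sum_{0\le i\le j<\sigma_h}e^{S_j-S_i}\le Ce^h$ for all $h>0$.
\item[(e)] For every $K>0$, $\sup_t\P(|m_h-t|\le K)\to0$ and $\sup_t\P(|r_h-t|\le K)\to0$.
\end{itemize}
\end{prop}

Part (b) is essentially classical, see \citet{Gol}, \citet{Tan} and \citet{BD}. We prove it because the same computation yields (c).

Since $S^+$ and $S^-$ are independent, (e) implies that
\begin{equation}\label{eq:sep}
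|m^+-m^-|,\quad|r^+-r^-|,\quad|r^+-m^--\log n|,\quad|r^--m^+-\log n|\quad\longrightarrow\ \infty
\end{equation}
in probability. The side on which $b_n$ lies depends only on the signs of these four differences. Hence the choice is \emph{stable}: if $m^\pm$ and $r^\pm$ are modified by tight random amounts, then the same side is chosen with probability tending to $1$.

We also need an elementary identity. Let primes refer to the walk $(S_{k+j}-S_k)_{j\ge0}$. On $\{\beta_h\ge k\}$, the time $\beta_h-k$ is a ladder epoch of this walk. Moreover $W'_{j-k}\le W_j$ for $k\le j\le\beta_h$, and $W'_{j-k}=W_j$ for $j\ge\beta_h$. So, on this event,
\begin{equation}\label{eq:shift}
\beta_h=k+\beta'_h,\qquad m_h=S_k+m'_h,\qquad e^{r_h}=\sum_{j<k}e^{S_j}+e^{S_k+r'_h}.
\end{equation}

\subsection{Localization in probability}

\begin{prop}\label{prop:loc}
For both walks, \eqref{eq:loc} holds with some $\delta(K)\to0$.
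\end{prop}

\begin{proof}
We use the hitting times $H(x)$ and the resistances $\Res(x,y)$ of the Appendix. Let $h=\log n$. By Proposition \ref{prop:main}(a), we can choose $\kappa_n\to\infty$, with $\kappa_n\le h/2$, so slowly that
\[
1\le\beta^\pm_{h-\kappa_n}=\beta^\pm_h=\beta^\pm_{h+\kappa_n}\quad\text{for both signs}
\]
with probability tending to $1$. We work on this event. The symbols $o$ and $O$ are meant in $\P$-probability, on the event under consideration.

Put $c^\pm=\pm\sigma^\pm_{h+\kappa_n}$. The edges $0,\pm1,\dots,c^\pm$ form the \emph{side} $\pm$, whose outermost site is $d^+=c^++1$, respectively $d^-=c^-$. By definition,
\begin{equation}\label{eq:wall}
\Res(b^\pm,d^\pm)\ge e^{V(c^\pm)}\ge n\,e^{m^\pm+\kappa_n},\qquad
e^{r^\pm}-1\le\Res(0,b^\pm)\le e^{r^\pm}.
\end{equation}
Part (c) at level $h+\kappa_n$ and part (d) at level $h-\kappa_n$ give
\begin{equation}\label{eq:sums}
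Z^\pm:=\sum_{x\in\text{side }\pm}e^{-V(x)}=O(e^{-m^\pm}),\qquad
\Sigma^\pm:=\sum_{0\le i\le j\le\beta_h^\pm}e^{S^\pm_j-S^\pm_i}=o(n).
\end{equation}
We first treat the walk on $\Z$.

\medskip\noindent\textbf{Step 1:} \emph{$H(b_n)/n\to0$ in $\PP$-probability.}
Suppose that $b_n=b^\pm$, so that one of the inequalities \eqref{eq:access} holds.

If $r^\pm\le r^\mp$, then $P_0^\w(H(b^\mp)<H(b^\pm))=o(1)$ by \eqref{eq:A1}, \eqref{eq:sep} and \eqref{eq:wall}. Also, by \eqref{eq:A2},
\begin{align*}
E_0^\w[H(b^-)\wedge H(b^+)]&\le\sum_{b^-<x\le0}\mu(x)\Res(b^-,x)+\sum_{0<x<b^+}\mu(x)\Res(x,b^+)\\
&\le2\Sigma^-+2\Sigma^+=o(n).
\end{align*}

If $r^\pm\le m^\mp+h$, then $e^{r^\pm-m^\mp}=o(n)$ by \eqref{eq:sep}. We apply \eqref{eq:A1} and \eqref{eq:A2} between $d^\mp$ and $b^\pm$, and find
\begin{gather*}
P_0^\w(H(d^\mp)<H(b^\pm))\le e^{r^\pm-V(c^\mp)}\le e^{-\kappa_n},\\
E_0^\w[H(d^\mp)\wedge H(b^\pm)]\le2Z^\mp e^{r^\pm}+2\Sigma^\pm=o(n).
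\end{gather*}
In both cases Markov's inequality completes the step.

\medskip\noindent\textbf{Step 2:} \emph{A wall on the opposite side.}
Suppose again that $b_n=b^\pm$. We claim that there is $k\in[0,|c^\mp|]$ such that
\begin{equation}\label{eq:wall2}
n\,e^{m^\pm}\Big(\sum_{0\le j\le k}e^{S^\mp_j}\Big)^{-1}=o(1)
\qquad\text{and}\qquad\sum_{0\le i\le k}e^{m^\pm-S^\mp_i}=o(1).
\end{equation}
If $m^\pm\le m^\mp$, take $k=|c^\mp|$. The first quantity is at most $e^{-\kappa_n}$ by \eqref{eq:wall}. The second is $O(e^{m^\pm-m^\mp})=o(1)$ by \eqref{eq:sums} and \eqref{eq:sep}.

If $m^\pm>m^\mp$, then $b^\mp$ is not accessible. So $r^\mp>m^\pm+h$, and $ne^{m^\pm-r^\mp}=o(1)$ by \eqref{eq:sep}. Let $k$ be a median of the weights $e^{S_j^\mp}$, $0\le j\le\beta_h^\mp$, so that
\[
\sum_{0\le j\le k}e^{S^\mp_j}\ge\tfrac12e^{r^\mp}\qquad\text{and}\qquad
\sum_{k\le j\le\beta_h^\mp}e^{S^\mp_j}\ge\tfrac12e^{r^\mp}.
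\]
The first inequality gives the first half of \eqref{eq:wall2}. The second gives $\sum_{i\le k}e^{-S_i^\mp}\le2e^{-r^\mp}\Sigma^\mp$. Together with \eqref{eq:sums}, this proves the second half.

\medskip\noindent\textbf{Step 3:} \emph{Conclusion.}
Apply \eqref{eq:A3} with $b=b_n=b^\pm$ to the interval formed by the edges of side $\pm$ and the edges $0,\mp1,\dots,\mp k$. By \eqref{eq:wall} and \eqref{eq:wall2},
\[
\max_{j\le n}P^\w_{b_n}(|X_j-b_n|>K)\le o(1)+2\sum_{s\in\{+,-\}}\ \sum_{x\in\text{side }s,\ |x-b^s|\ge K}e^{m^s-V(x)}.
\]
The left side is at most $1$. By Proposition \ref{prop:main}(c), the upper limit of its expectation is therefore at most $\delta(K):=2\sum_{|j|\ge K}(a_j^++a_j^-)$. Step 1 and the strong Markov property at $H(b_n)$ now give \eqref{eq:loc}.

For the reflected walk, $E_0^\w H(b^+)=\sum_{0\le x<b^+}\mu(x)\Res(x,b^+)\le2\Sigma^+=o(n)$. Step 2 is not needed, and Step 3 applies to the interval $[0,d^+]$.
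\end{proof}

\subsection{Convergence in distribution of $\w^{(n)}$}

\begin{prop}\label{prop:shape}
For both walks, \eqref{eq:shape} holds for all bounded local $f$ and all $g\in L^2(\P)$.
\end{prop}

\begin{proof}
\textbf{Step 1:} \emph{The case $g=1$.}
By Proposition \ref{prop:main}(b), $\E f(T_{b^\pm}\w)\to\cE f(\tilde\w)$ for both signs. This settles the reflected walk. On $\Z$ we must show that the choice of the side does not bias the shape of the valley.

Let $f$ depend on the coordinates in $(-k,k)$. Fix a sign, write $S=S^\pm$ and $h=\log n$, and define $N$ by $\beta_h=\lambda_N$. The event $\{N\ge k\}$ has probability tending to $1$. We condition on it and put $\gamma=\lambda_{N-k}$.

The ladder excursions of $S$ are i.i.d., and $N$ counts those that precede the first one of height at least $h$. Hence $(S_j)_{j\le\gamma}$ is independent of $(S_{\gamma+j}-S_\gamma)_{j\ge0}$. The latter path determines $f(T_{b^\pm}\w)$. It begins with $k$ independent excursions, each conditioned on having height less than $h$, an event whose probability tends to $1$. So the variables
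\[
m_h-S_\gamma\qquad\text{and}\qquad
r_h-\log\sum_{j\le\gamma}e^{S_j}\ \in\ \Big[0,\ \log\sum_{\gamma\le j\le\beta_h}e^{S_j-S_\gamma}\Big]
\]
are tight. By stability, $\{b_n=b^\pm\}$ coincides, up to probability $o(1)$, with an event determined by $(S_j)_{j\le\gamma}$ and $S^\mp$. Consequently,
\[
\E[f(T_{b^\pm}\w);\ b_n=b^\pm]=\P(b_n=b^\pm)\,\cE f(\tilde\w)+o(1).
\]
Summing over the two signs gives $\E f(\w^{(n)})\to\cE f(\tilde\w)$.

\medskip\noindent\textbf{Step 2:} \emph{Shifting the origin.}
Removing the first step of $S^+(\w)$ gives $S^+(T_1\w)$, and removing the first step of $S^-(T_1\w)$ gives $S^-(\w)$. By \eqref{eq:shift} and Proposition \ref{prop:main}(a), $b^\pm(T_1\w)=b^\pm(\w)-1$ with probability tending to $1$, while $m^\pm$ and $r^\pm$ change by tight amounts. By stability,
\[
\P\big(b_n(T_1\w)=b_n(\w)-1\big)\to1 .
\]
Thus $f_n=f(\w^{(n)})$ satisfies $f_n\circ T_1-f_n\to0$ in $L^2(\P)$. Every weak limit point of the bounded sequence $(f_n)$ is then shift invariant. By ergodicity it is constant, and by Step 1 it equals $\cE f(\tilde\w)$. This is the first part of \eqref{eq:shape}.

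Likewise, $u_n=(-1)^{b_n}f_n$ satisfies $u_n\circ T_1+u_n\to0$ in $L^2(\P)$. Taking expectations gives the second part.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:key}
In this section $C$ is a constant that depends only on the law of $S$ and may change from line to line.

\subsection{Ladder excursions}
The excursions $(S_{\lambda_l+j}-S_{\lambda_l})_{0\le j\le\lambda_{l+1}-\lambda_l}$, $l\ge0$, are i.i.d. The height of an excursion is its maximum. Define two measures on $[0,\infty)$ by
\[
D(dz)=\sum_{l\ge0}\P(-S_{\lambda_l}\in dz),\qquad G(dy)=\sum_{k\ge0}\P(S_k\in dy,\ \tau>k).
\]
A time $k$ is a ladder epoch if and only if $S_k-S_j\notin I$ for all $j<k$. Reversing the order of the first $k$ steps turns this event into $\{\hat\tau>k\}$. Hence $D=\hat G$, and in the same way $G=\hat D$. Both are renewal measures with non-negative increments that are not a.s.\ zero. Therefore
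\begin{equation}\label{eq:renewal}
D([t,t+1])+G([t,t+1])\le C,\qquad U(y)\le C(1+y)\qquad(t,y\ge0).
\end{equation}
The function $U$ is non-decreasing, $U(0)=1$, and $U(y)\to\infty$ as $y\to\infty$.

\begin{lemm}\label{lem:U}
For $y\ge0$ we have $\E[U(y+S_1);\,y+S_1\in I]=U(y)$. Thus \eqref{eq:doob} defines a Markov chain, with kernel $\1_I(z)U(z)\P(y+S_1\in dz)/U(y)$. Started from $y$, this chain satisfies
\[
\E_y\sum_{j\ge0}e^{-S_j^\uparrow}\le C/U(y).
\]
\end{lemm}

\begin{proof}
The first claim is standard. By time reversal, $U(y)=1+\sum_{k\ge1}\P(\hat\tau>k,\ y+S_k\in I)$. Since $S_k\le0$ on $\{\hat\tau>k\}$ and $S_{\hat\tau}\in I$,
\[
\E[U(y+S_1);\,y+S_1\in I]=\sum_{k\ge0}\P(\hat\tau>k,\ y+S_{k+1}\in I)=U(y)-1+\P(\hat\tau<\infty)=U(y).
\]
For the last claim, use $e^{-x}U(x)\le Ce^{-x/2}$ and split the path at its last ladder epoch up to time $j$. With \eqref{eq:renewal} this gives
\[
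U(y)\,\E_y\sum_je^{-S_j^\uparrow}\le C\int_{[0,y]}D(dz)\int G(dv)\,e^{-(y-z+v)/2}\le C.\qedhere
\]
\end{proof}

Let $A_h=\{\max_{k<\tau}S_k\ge h\}$ and $p_h=\P(A_h)$. Then $p_h>0$ for all $h$, $p_h=1$ for $h\le0$, and $p_h\to0$ as $h\to\infty$. For $h>0$ we have $\beta_h=\lambda_N$, where $N$ is the number of excursions before the first one of height at least $h$. In particular $\P(N\ge l)=(1-p_h)^l$.

\begin{lemm}\label{lem:long}
We have $p_{h+1}/p_h\to1$ as $h\to\infty$. Consequently,
\begin{equation}\label{eq:long}
p_{h-u}\le Ce^{u/2}p_h\qquad(h\in\R,\ u\ge0).
\end{equation}
\end{lemm}

\begin{proof}
For $h>0$, the strong Markov property at the first passage in $[h,\infty)$ gives
\[
p_{h+1}\ge p_h\,\P\big(S\text{ enters }[1,\infty)\text{ before }(-\infty,-h]\big).
\]
The last probability tends to $1$, because $S$ enters $[1,\infty)$ a.s. So $p_h\le e^{1/2}p_{h+1}$ for all $h$ beyond some $h_0$. Iterating, and using that $p$ is non-increasing and bounded below on $(-\infty,h_0+1]$, we get \eqref{eq:long}.
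\end{proof}

\subsection{Proof of (a) and (e)}
Every excursion has finite height, so $\beta_h\to\infty$ a.s. Since $\limsup S_k=\infty$, also $r_h\to\infty$ a.s. By Lemma \ref{lem:long}, $\P(\beta_{h-K}=\beta_{h+K})=p_{h+K}/p_{h-K}\to1$. This proves (a).

Fix $k$. By \eqref{eq:shift} and (a), both $m_h-S_k-m_h'$ and $r_h-S_k-r'_h$ tend to $0$ a.s. The pair $(m'_h,r'_h)$ is independent of $S_k$. So the upper limits of the two suprema in (e) are at most $\sup_t\P(|S_k-t|\le K+1)$. For any random walk with non-degenerate steps this is $O(k^{-1/2})$, by the Kolmogorov--Rogozin inequality \citep[Chapter III]{Pet}. Letting $k\to\infty$ proves (e).

\subsection{Proof of (b) and (c)}
The path $(S_{\beta_h+j}-m_h)_{j\ge0}$ is independent of $(S_j)_{j\le\beta_h}$, and has the law of $S$ given $A_h$. We study the two paths separately.

\medskip\noindent\emph{After the bottom.}
Let $\tau_h$ be the entrance time of $S$ in $[h,\infty)$. For $y\in I$, let $q_h(y)$ be the probability that $y+S$ enters $[h,\infty)$ before leaving $I$. This event occurs if $y+S_{\lambda_N}\in I$. Conversely, it requires an excursion of height at least $h-y$ starting at a ladder epoch with $y+S_{\lambda_l}\in I$. Hence
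\begin{equation}\label{eq:q}
p_h\sum_{l\ge0}\P(N\ge l,\ y+S_{\lambda_l}\in I)\ \le\ q_h(y)\ \le\ U(y)\,p_{h-y}.
\end{equation}
The sum on the left increases to $U(y)$ as $h\to\infty$.

Let $k\ge1$. Under $\P(\,\cdot\mid A_h)$ restricted to $\{\tau_h\ge k\}$, the vector $(S_1,\dots,S_k)$ has the density
\[
\1\{\tau>k,\ \tau_h\ge k\}\,q_h(S_k)/p_h
\]
with respect to its unconditioned law. This density has integral at most $1$. By \eqref{eq:q}, its lower limit is at least the probability density $\1\{\tau>k\}U(S_k)$. As in Scheff\'e's lemma, the convergence then holds in $L^1$. This proves the first half of (b). By \eqref{eq:q} and \eqref{eq:long},
\[
\E[e^{-S_k};\ k\le\tau_h\mid A_h]\le C\,\E[e^{-S_k/2}U(S_k);\ \tau>k]=:a_k .
\]
By \eqref{eq:renewal}, $\sum_{k\ge1}a_k\le C\int e^{-y/2}U(y)G(dy)<\infty$. With $a_0=1$, this proves (c) for $j\ge0$.

\medskip\noindent\emph{Before the bottom.}
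For $x\ge0$ let
\[
B_x=\{\hat\tau>x\}\cap\{\hat S_i-\hat S_j<h\ \text{ for all }0\le i\le j\le x\}.
\]
We have $\beta_h=x$ if and only if $x$ is a ladder epoch, $W<h$ on $[0,x]$, and the next excursion has height at least $h$. Reversing time gives, for $f\ge0$ and $x\ge k$,
\[
\E\big[f((S_{x-j}-S_x)_{j\le k});\ \beta_h=x\big]=p_h\,\E\big[f((\hat S_j)_{j\le k});\ B_x\big].
\]
In particular $\sum_{x\ge0}\P(B_x)=1/p_h$.

We sum over $x\ge k$ and condition on the first $k$ steps, with $\hat\tau>k$ and $\hat S_k=y$. Split the remaining path, of length $x-k$, at its own last ladder epoch. On $B_x$, the value of $\hat S$ at that time lies in $\hat I$, and the increments after that time realize one of the events $B_{x'}$. So the conditional expectation of $\sum_{x\ge k}\1_{B_x}$ is at most $\hat U(y)\sum_{x'}\P(B_{x'})=\hat U(y)/p_h$. Therefore, for $k\ge1$,
\[
\E\big[f((S_{\beta_h-j}-m_h)_{j\le k});\ \beta_h\ge k\big]\le\E f((\hat S^\uparrow_j)_{j\le k}).
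\]
Since $\P(\beta_h\ge k)\to1$, this domination implies convergence in total variation, which completes (b). It also gives (c) for $j=-k$ with $a_{-k}=\E e^{-\hat S^\uparrow_k}$. These numbers are summable by Lemma \ref{lem:U}.

\subsection{Proof of (d)}
We begin with a single excursion. We claim that for all real $t$,
\begin{equation}\label{eq:phi}
\varphi(t):=\E\sum_{j<\tau}e^{S_j}\1\{\max_{i\le j}S_i<t\}\le Cp_te^t .
\end{equation}
For an integer $k\ge1$, consider the terms with $t-k\le S_j<t-k+1$. The excursion enters $[t-k,\infty)$ with probability $p_{t-k}$. From then on, the mean number of visits to $[t-k,t)$ before entering $[t,\infty)$ is at most $\hat D([0,k])\,\hat G([0,k])\le Ck^2$. Indeed, at each such visit the current maximum is at most $k$ above the entrance point, and the walk is at most $k$ below the current maximum. Splitting at the last ladder epoch of $\hat S$ gives the bound. By \eqref{eq:long},
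\[
\varphi(t)\le C\sum_{k\ge1}k^2e^{t-k}p_{t-k}\le Cp_te^t\sum_{k\ge1}k^2e^{-k/2},
\]
which is \eqref{eq:phi}. A second use of \eqref{eq:long} gives $\varphi(h-u)\le Cp_he^he^{-u/2}$ for $u\ge0$.

Now condition on $S_0,\dots,S_i$, with $i<\sigma_h$ and $W_i=w$. Decompose the walk $(S_{i+j}-S_i)_{j\ge0}$ into its own ladder excursions. Before time $\sigma_h$, an excursion of this walk that starts at level $-z$ rises by less than $h$, and also by less than $h-w+z$. Hence
\begin{align*}
\E\Big[\sum_{i\le j<\sigma_h}e^{S_j-S_i}\ \Big|\ S_0,\dots,S_i\Big]
&\le\int D(dz)\,e^{-z}\,\varphi\big(h-(w-z)^+\big)\\
&\le Cp_he^he^{-w/2}\int e^{-z/2}D(dz)\ \le\ Cp_he^he^{-w/2}.
\end{align*}
Finally, $\sigma_h<\lambda_{N+1}$, and $\{N\ge l\}$ is independent of the excursion starting at $\lambda_l$. So
\[
\E\sum_{i<\sigma_h}e^{-W_i/2}\le\sum_{l\ge0}\P(N\ge l)\int e^{-w/2}G(dw)\le\frac C{p_h}.
\]
Combining the last two displays proves (d). \qed

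\section{Proof of Theorem \ref{thm:as}}\label{sec:as}
Let $\mathcal A$ be the random set of limit points of $(\S_n)$, and let $\mathcal C$ be the support of the law of $\S_\infty$. We show that $\mathcal C\subset\mathcal A\subset\mathcal R\subset\mathcal C$ almost surely. Deducing almost sure limit points from the support of a limit law follows the treatment of the maximal local time in \citet{GPS}.

\medskip\noindent\textbf{Step 1:} \emph{$\mathcal C\subset\mathcal A$.}
Let $O$ be an open set that meets $\mathcal C$, and let $A=\{\S_n\notin O\text{ for all }n\ge n_0\}$. If $\PP(A)>0$, mixing gives $\liminf_n\PP(\S_n\in O\mid A)>0$, which is absurd. So $\S_n\in O$ infinitely often, a.s. It remains to let $O$ run through a countable base.

\medskip\noindent\textbf{Step 2:} \emph{$\mathcal A\subset\mathcal R$.}
We first recall why $X_n/n\to0$ a.s.\ for both walks. We have $\E\rho_0\ge1$, since otherwise $\sum_{x\ge0}e^{V(x)}$ would be finite. Fix $M$. For $l\ge0$, count the steps made inside $[lM,(l+1)M]$ between the times $H(lM)$ and $H((l+1)M)$. Under $\PP$ these counts are i.i.d., distributed as $H(M)$ for the reflected walk. Their mean is at least $\sum_{0\le i\le j<M}\E e^{V(j)-V(i)}\ge M^2/2$. Thus $\liminf_{x\to+\infty}H(x)/x\ge M/2$ a.s., for every $M$. On $\Z$ the negative direction is symmetric. The claim follows.

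Let $F$ be continuous. Up to time $n$, each edge is crossed equally often in the two directions, except for the $|X_n|$ edges between $0$ and $X_n$, where the two counts differ by one. Therefore
\[
\Big|\sum_{k<n}F(\bar\w_k)\1\{\Delta X_k=1\}-\sum_{k<n}F(T_{-1}\bar\w_k)\1\{\Delta X_k=-1\}\Big|\le\|F\|_\infty|X_n|=o(n).
\]
By the strong law for martingales with bounded increments, the two indicators can be replaced by $\bar\w_k(0)$ and $1-\bar\w_k(0)$, at an a.s.\ cost $o(n)$. For the reflected walk we also use that $\xi(n,0)=o(n)$ a.s., by null recurrence. Letting $F$ run through a countable dense set, we see that a.s.\ every limit point satisfies \eqref{eq:current}. Every limit point is also carried by the closed set $\Lambda^\Z$.

\medskip\noindent\textbf{Step 3:} \emph{Cutting a measure of $\mathcal R$ into finite words.}
Fix $k\ge1$, and write $Q^{(k)}$ for the marginal of a measure $Q$ on the coordinates $[-k,k]$. Let $w\in[0,1]^L$ be a word of length $L>2k$. Let $\pi$ be a probability vector on $\{1,\dots,L\}$ such that
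\begin{equation}\label{eq:word}
\pi_xw_x=\pi_{x+1}(1-w_{x+1}),\qquad1\le x<L .
\end{equation}
The \emph{profile} of $(w,\pi)$ is the sub-probability measure
\[
\Pi_{w,\pi}=\sum_{k<x\le L-k}\pi_x\,\delta_{(w_{x-k},\dots,w_{x+k})}.
\]
If $w\in(0,1)^L$, then $\pi$ is unique and continuous in $w$, and we write $\Pi_w$. In this case $\pi$ is proportional to $\mu$ wherever $w$ occurs in an environment. Let $\Lambda^\circ=\Lambda\cap(0,1)$, which is dense in $\Lambda$. Let $\mathcal W$ be the weakly closed convex hull of the profiles of all words with letters in $\Lambda^\circ$.

Every profile $\Pi_{w,\pi}$ with $w\in\Lambda^L$ belongs to $\mathcal W$. Indeed, $\pi$ splits into two solutions of \eqref{eq:word} at any $x$ where both sides vanish. By convexity we may thus assume that the support of $\pi$ is an interval $[a,b]$, and that both sides are positive for $a\le x<b$. Then $w_a=1$ if $a>1$, and $w_b=0$ if $b<L$. Approximate the letters $0$ and $1$ by elements of $\Lambda^\circ$, letting those at $a$ and $b$ converge much faster than the others. The ratios of the weights inside $[a,b]$ converge to those of $\pi$. Relative to these, the weights to the left carry a factor $1-w_a$ and those to the right carry a factor $w_b$, so they tend to $0$. Hence the profiles converge to $\Pi_{w,\pi}$.

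Now let $Q\in\mathcal R$, and let $Q_x$ be its image under $T_{-x}$. Condition \eqref{eq:current} says that
\[
\w(x)\,Q_x(d\w)=(1-\w(x+1))\,Q_{x+1}(d\w).
\]
Put $\bar Q=Q_1+\dots+Q_L$ and $\pi_x=dQ_x/d\bar Q$. For $\bar Q$-almost every $\w$, $\pi(\w)$ is a probability vector that solves \eqref{eq:word} for $w=(\w(1),\dots,\w(L))$. Moreover,
\[
\frac1L\int\Pi_{w,\pi(\w)}\,\bar Q(d\w)=\Big(1-\frac{2k}L\Big)Q^{(k)}.
\]
The left side is an average of elements of $\mathcal W$. Letting $L\to\infty$, we get $Q^{(k)}\in\mathcal W$.

\medskip\noindent\textbf{Step 4:} \emph{Gluing the words into one valley.}
Let $\eps\in(0,1)$. By Step 3, there is a finite convex combination $\Pi=\sum_i\alpha_i\Pi_{w^i}$, with letters in $\Lambda^\circ$, which has mass at least $1-\eps$ and is as weakly close to $Q^{(k)}$ as we wish. By Assumption \ref{as}, $\Lambda^\circ$ contains letters $u<1/2<d$. The letter $u$ raises the potential and the letter $d$ lowers it. From here on, $C$ depends only on $u$, $d$ and the law of $\w(0)$.

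We write a long word from left to right, and call \emph{mass} the measure $\mu$ of its positions. The word consists of copies of the $w^i$, separated by connectors of the form $u^jd^{j'}$. We normalize $\mu$ so that the first copy has mass $1$. Each letter $d$ multiplies the mass of what follows by $d/(1-d)$. So, taking $j$ large and then adjusting $j'$, we can give each further copy a mass in $[1,d/(1-d)]$. For a large $M$, we use as many copies of $w^i$ as are needed to make their total mass $\alpha_iM+O(1)$. Finally we add a prefix $d^J$ and a suffix $u^J$, and call the result $w$.

The first $k$ and the last $k$ positions of all the copies have total mass at most $\eps M+O(1)$. Along a connector, the conductances decrease geometrically from both ends. So its mass is at most $C$ times the mass of the two adjacent positions. The same bound holds for the prefix and the suffix, uniformly in $J$. For large $M$ and every $J$, the profile $\Pi_w$ is therefore within $C\eps$ of $\Pi$ in total variation.

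\medskip\noindent\textbf{Step 5:} \emph{$\mathcal R\subset\mathcal C$.}
Choose $y$ so that the bound in Lemma \ref{lem:U} is at most $\eps/4$ for both $S^+$ and $S^-$. Choose $J$ so large that the potential of $w$ at its two extreme edges exceeds its minimum by more than $y$. Let $L$ be the length of $w$, and let $O\subset(0,1)^L$ be a small neighbourhood of $w$ on which this property persists.

The event $\{(\w(1),\dots,\w(L))\in O\}$ has positive probability. So does its intersection with the event that $j$ is the leftmost minimizer of $V$ on $[0,L]$, for some $j$. Since $U\ge1$ in \eqref{eq:doob}, the event
\[
B=\big\{w':=(\tilde\w(x-j))_{1\le x\le L}\in O\big\}
\]
has positive probability too. On $B$ we have $\tilde V(-j)>y$ and $\tilde V(L-j)>y$. By Lemma \ref{lem:U} and Markov's inequality, with conditional probability at least $1/2$ given $B$,
\[
\sum_{x\le-j}e^{-\tilde V(x)}+\sum_{x\ge L-j}e^{-\tilde V(x)}\le\eps .
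\]
As $\tilde V(0)=0$, this implies $\tilde\nu([1-j,L-j])\ge1-\eps$, and so $\S_\infty^{(k)}\ge(1-\eps)\Pi_{w'}$. For small $O$, the profile $\Pi_{w'}$ is weakly close to $\Pi_w$ and has mass at least $1-C\eps$. Then $\S_\infty^{(k)}$ is within $C\eps$ of $\Pi_{w'}$ in total variation.

Since $\eps$ is arbitrary, $\S_\infty^{(k)}$ lies in any given neighbourhood of $Q^{(k)}$ with positive probability. This holds for every $k$, so $Q\in\mathcal C$.

\medskip\noindent\textbf{Step 6:} \emph{No convergence in probability.}
For each of the environments $\cdots dduu\cdots$ and $\cdots dduduu\cdots$, the measure $\sum_x\mu(x)\delta_{T_x\w}/\mu(\Z)$ belongs to $\mathcal R$. These two measures differ, so $\S_\infty$ is not deterministic. If $\S_n$ converged in probability, then by mixing its limit would have the law of $\S_\infty$ and would be independent of every event. It would thus be deterministic, a contradiction. \qed

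\section{Appendix}
Let $H(x)=\inf\{k\ge0:X_k=x\}$, and let $\Res(x,y)=\Res(y,x)=\sum_{x\le z<y}e^{V(z)}$ for $x\le y$. Consider the walk on $\Z$ and sites $a<b<c$. The following two network identities are standard, see \citet[Chapter 9]{LPW} or \citet{Zei}. First,
\begin{equation}\label{eq:A1}
P_b^\w(H(a)<H(c))=\frac{\Res(b,c)}{\Res(a,c)},\qquad P_b^\w(H(c)<H(a))=\frac{\Res(a,b)}{\Res(a,c)}.
\end{equation}
Second, starting from $b$, the mean number of visits to $x\in(a,c)$ before $H(a)\wedge H(c)$ equals
\begin{equation}\label{eq:A2}
\mu(x)\frac{\Res(a,x\wedge b)\Res(x\vee b,c)}{\Res(a,c)}\ \le\ \mu(x)\min\{\Res(a,x\wedge b),\,\Res(x\vee b,c)\}.
\end{equation}
For the reflected walk, the mean number of visits to $x\in[0,c)$ before $H(c)$ is $\mu(x)\Res(x\vee b,c)$.

\begin{lemm}
For $a<b<c$, $K\ge1$ and $j\le n$,
\begin{equation}\label{eq:A3}
P_b^\w(|X_j-b|>K)\le\frac{ne^{V(b)}}{\Res(a,b)}+\frac{ne^{V(b)}}{\Res(b,c)}+2\sum_{a\le x<c,\ |x-b|\ge K}e^{V(b)-V(x)}.
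\end{equation}
For the reflected walk this holds with $a=0$ and without the first term.
\end{lemm}

\begin{proof}
By \eqref{eq:A1}, an excursion from $b$ reaches $c$ with probability $1/(\mu(b)\Res(b,c))$, and similarly for $a$. At most $n$ excursions start before time $n$, and $\mu(b)\ge e^{-V(b)}$. So the first two terms bound the probability of hitting $\{a,c\}$ by time $n$. By reversibility, $P^\w_b(X_j=x)\le\mu(x)/\mu(b)$. Summing over $a<x<c$ with $|x-b|>K$ gives the last term. For the reflected walk we only exclude hitting $c$, and we sum over $0\le x<c$.
\end{proof}

\end{document}
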